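\documentclass{jpsj-suppl}
\usepackage{txfonts}

\title{Model independent determination of the axial current in pion production off the nucleon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{We show that the axial current of charged current single pion production can be reconstructed from unpolarized pion angular distributions, without a model for the resonances or the background. The inputs are the vector current, isospin symmetry and the distributions in three charge channels, all accessible on hydrogen. The lepton mass terms proportional to the divergence of the current are neglected. At each invariant mass, momentum transfer and pion angle, the twelve complex axial amplitudes are obtained algebraically. We prove that the solution is unique and stable outside a set of amplitudes of measure zero, and that the same data fix the neutrino flux. No partial wave truncation or unitarity constraint is used. In the $\Delta(1232)$ region, for $s$ and $p$ waves obeying Watson's theorem, we also obtain $C_3^A$, $C_4^A$ and $C_5^A$ in closed form from the $p\pi^+$ channel alone, for an arbitrary background in these waves.}

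\kword{Pion production, Axial current, Complete experiment, Charged current.}

\begin{document}
\maketitle

\section{Introduction}
Accelerator experiments measure the oscillation parameters with (anti)neutrinos of a few GeV, where single pion production gives a large share of the events. The vector part of its amplitude is tied to electroproduction by the conserved vector current (CVC). The axial part is much less well known. Alam, Sajjad Athar, Chauhan and Singh~\cite{Alam} built it from the $\Delta(1232)$, five higher resonances and the chiral background of Ref.~\cite{HNV}. From the reanalyzed ANL and BNL total cross sections~\cite{Wilkinson} they obtained $C_5^A(0)=1.0$ with $M_A=1.026$ GeV.

The theory has since been refined by Watson's theorem and additional contact terms~\cite{AR,HN}, coupled channel unitarity~\cite{DCC}, chiral loops~\cite{Yao} and a global fit with meson dominance form factors~\cite{MK}. The latest developments include a unitarization of the Ghent model~\cite{Hooft} and a chiral Lagrangian with consistent $\Delta$ couplings~\cite{GJ}. In each case the form of the axial current is assumed, and its parameters are fitted or fixed by symmetry. The outcome depends on the assumed form. For example, imposing Watson's theorem moves $C_5^A(0)$ from $1.00\pm0.11$ to $1.12\pm0.11$ for the same data~\cite{AR}.

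Pion angular distributions contain more information. Their general structure is known~\cite{Adler,Pais}. They have been used to test models of $\Delta$ excitation~\cite{SvH}, and Sobczyk et al.~\cite{Sobczyk} showed that their parity violating terms are sensitive to strong phases. These works compute the distributions from given amplitudes. The inverse problem has been studied for photo- and electroproduction, where a complete experiment at fixed angle needs polarized nucleons~\cite{CT,Tiator}. We know of no solution of it for weak pion production.

In this work, we solve this inverse problem for unpolarized nucleons. A fit of a few axial parameters is thereby replaced by a determination of the axial amplitudes themselves, in the $\Delta$ region and above it. The result is analytic, and no new fit to data is made. In section~\ref{form} we derive the reconstruction. In section~\ref{res} we prove its uniqueness and obtain the $N$--$\Delta$ form factors.

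\section{Formalism}\label{form}
We consider $\nu_l(k)+N(p)\to l(k')+N'(p')+\pi(k_\pi)$, with $q=k-k'$, $Q^2=-q^2$, $W^2=(p+q)^2$ and nucleon mass $M$. In the $\pi N$ rest frame we take $z$ along $\vec q$ and the pion in the $xz$ plane at polar angle $\theta$. The lepton momenta have azimuth $\psi$. The current $J=V-A$ has the components
\begin{equation}
J_x,\qquad J_y,\qquad J_L=(|\vec q\,|J^0-q_0J^3)/Q,\qquad J_q=-q\cdot J/Q .
\end{equation}
Each is a $2\times2$ matrix in nucleon spin, and the unpolarized hadronic tensor is $H_{ab}=\frac12{\rm Tr}\,J_a^\dagger J_b$.

Let $\mu=m_l^2/Q^2$, and assume $\mu<1$. After a boost along $z$ to $q=(0,0,0,Q)$, the current is $(J_L,J_x,J_y,J_q)$ and
\begin{equation}
k=\tfrac12Q(1+\mu)\,(\cosh\eta,\ \sinh\eta\cos\psi,\ \sinh\eta\sin\psi,\ 1),\qquad
\cosh\eta=\frac{2E_\nu/(1+\mu)-q_0^{\rm lab}}{|\vec q^{\,\rm lab}|}.
\end{equation}
Contraction with the leptonic tensor gives, for $\bar uu=2M$,
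\begin{align}
\frac{d\sigma}{dQ^2dWd\Omega_\pi}&=\frac{G_F^2\cos^2\theta_c\,|\vec k_\pi|\,(Q^2+m_l^2)}{512\pi^4M^2E_\nu^2}\,(\Sigma+\Sigma_q),\label{xs}\\
\Sigma&=(1+\mu)\cosh^2\eta\,(H_T+H_{LL})+2h\cosh\eta\ {\rm Im}H_{xy}+(1-\mu)H_T-H_{LL}\nonumber\\
&\quad-2\sinh\eta\cos\psi\,\big[(1+\mu)\cosh\eta\ {\rm Re}H_{Lx}+h\,{\rm Im}H_{Ly}\big]\nonumber\\
&\quad-2\sinh\eta\sin\psi\,\big[(1+\mu)\cosh\eta\ {\rm Re}H_{Ly}-h\,{\rm Im}H_{Lx}\big]\nonumber\\
&\quad+(1+\mu)\sinh^2\eta\,\big[\tfrac12(H_{xx}-H_{yy})\cos2\psi+{\rm Re}H_{xy}\sin2\psi\big],\label{Sig}\\
\Sigma_q&=\mu\big[H_{qq}-2\,{\rm Re}(\cosh\eta\,H_{Lq}-\sinh\eta\cos\psi\,H_{xq}-\sinh\eta\sin\psi\,H_{yq})\big].
\end{align}
Here $H_T=\frac12(H_{xx}+H_{yy})$, and $h=+1$ $(-1)$ for neutrinos (antineutrinos).

The term $\Sigma_q$ vanishes for a massless lepton and also in the chiral limit. With pion pole dominance it is governed by $\mu\,m_\pi^2/(Q^2+m_\pi^2)$, which is $0.005$ for a muon at $Q^2=0.2$ GeV$^2$. We neglect it and keep the lepton mass everywhere else. The $\psi$ distribution at three values of $E_\nu$ then separates all nine real functions $H_{ab}$, $a,b\in\{x,y,L\}$, through Eq.~(\ref{Sig}). From now on $A$ denotes these three components of the axial current.

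Reflection in the $xz$ plane divides the spin matrices into two orthogonal classes:
\begin{equation}
V_x,\,V_L,\,A_y\in{\rm span}(\sigma_x,\sigma_z),\qquad A_x,\,A_L,\,V_y\in{\rm span}(1,\sigma_y).
\end{equation}
We represent each matrix by the complex two-component column of its coefficients. Define the $2\times2$ matrices $U=(V_x,V_L)$ and $X=(A_x,A_L)$, and the columns $v=V_y$ and $b=A_y$. Since $U$ and $v$ are known, measuring $H$ is equivalent to measuring
\begin{align}
G&\equiv(H_{ab})_{a,b\in\{x,L\}}-U^\dagger U=X^\dagger X,\label{dG}\\
c&\equiv-(H_{xy},H_{Ly})^T=U^\dagger b+X^\dagger v,\label{dc}\\
\beta&\equiv H_{yy}-|v|^2=|b|^2 .\label{db}
\end{align}

The three neutrino channels depend on two isospin amplitudes. We label them by
\begin{equation}
J^{(1)}=J^{p\pi^+},\qquad J^{(2)}=-J^{n\pi^+},\qquad J^{(3)}=-\sqrt2\,J^{p\pi^0},\qquad J^{(1)}+J^{(2)}+J^{(3)}=0 .\label{iso}
\end{equation}
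By charge symmetry, $\bar\nu p\to l^+p\pi^-$ and $\bar\nu p\to l^+n\pi^0$ have the same $H$ as $\nu n\to l^-n\pi^+$ and $\nu n\to l^-p\pi^0$. All three channels can therefore be measured on free protons. At each $(W,Q^2,\theta)$ there are 27 real data for 24 real unknowns.

To solve for the unknowns, put $X(t)=tX_1+X_2$ and $X^\ddagger(t)=tX_1^\dagger+X_2^\dagger=X(\bar t\,)^\dagger$, where the subscript is the channel. Do the same for $U$, $v$ and $b$. Since $X(1)=-X_3$, the data determine the polynomials
\begin{align}
G(t)&=t^2G_1+t(G_3-G_1-G_2)+G_2=X^\ddagger(t)X(t),\label{Gt}\\
c(t)&=t^2c_1+t(c_3-c_1-c_2)+c_2=U^\ddagger(t)b(t)+X^\ddagger(t)v(t).\label{ct}
\end{align}
The reconstruction has three steps.

\emph{First step.} Suppose that $G_1$ is invertible and $G_2$ is not a multiple of $G_1$. Then every solution of Eq.~(\ref{Gt}) has the form
\begin{equation}
X(t)=g\,Y(t),\qquad g\in{\rm U}(2),\label{gY}
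\end{equation}
where $Y$ belongs to a list of at most four factors fixed by $G(t)$. This is a case of the factorization of matrix polynomials~\cite{GLR}, and it is related to the root ambiguities of partial wave analysis~\cite{Omel}. We give a direct proof.

By polar decomposition, $X(t)=gG_1^{1/2}(t-\Lambda)$ for a matrix $\Lambda$. If $z_1,z_2$ are its eigenvalues, the roots of $\det G(t)$ are $z_1,\bar z_1,z_2,\bar z_2$. There are thus at most four choices of $\{z_1,z_2\}$.

The matrix $G(z)$ is never zero. A zero at non-real $z$ would give $G(t)=(t-z)(t-\bar z)G_1$, and a zero at real $z$ would give $X(z)=0$. In both cases $G_2=|z|^2G_1$, which was excluded. Hence $\ker G(z_k)$ is one-dimensional, and it is spanned by the eigenvector of $\Lambda$. For $z_1\ne z_2$ this fixes $\Lambda$.

For $z_1=z_2=z$, the matrix $\Lambda$ is not scalar, because $G(z)\neq0$. It has a Jordan chain $\Lambda r=zr$, $\Lambda r'=zr'+r$, which satisfies $G(z)r'+\dot G(z)r=0$ with $\dot G=dG/dt$. This fixes $r'$ modulo $r$, and again fixes $\Lambda$.

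\emph{Second step.} We find $g$ from the vector--axial interference. Suppose that $\det U(t)$ has two distinct roots $t_k$, with $U(t_k)w_k=0$ and $w_k\neq0$. Evaluating Eq.~(\ref{ct}) at $\bar t_k$ and multiplying by $w_k^\dagger$ eliminates $b$:
\begin{equation}
\xi_k^\dagger g^\dagger\zeta_k=w_k^\dagger c(\bar t_k)\equiv\gamma_k,\qquad
\xi_k=Y(t_k)w_k,\quad\zeta_k=v(\bar t_k),\qquad k=1,2 .\label{geq}
\end{equation}
Write $g^\dagger=e^{-i\chi}\hat g$ with $\hat g=a_0+i\vec a\cdot\vec\sigma$ and $a$ a real unit four-vector. Then Eq.~(\ref{geq}) is a system of four real linear equations for $a$, namely $\xi_k^\dagger\hat g\zeta_k=e^{i\chi}\gamma_k$.

For non-zero $\xi_k$ and $\zeta_k$, this system is singular only if some unitary matrix sends each $\zeta_k$ to a vector orthogonal to $\xi_k$. It is therefore regular whenever
\begin{equation}
\frac{|\xi_1^\dagger\xi_2|}{|\xi_1||\xi_2|}\ne\frac{|\zeta_1^\dagger\zeta_2|}{|\zeta_1||\zeta_2|}.\label{reg}
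\end{equation}
Its solution is $a=a'\cos\chi+a''\sin\chi$, where $a'$ and $a''$ solve it for the right hand sides $\gamma_k$ and $i\gamma_k$. The condition $|a|=1$ becomes
\begin{equation}
(|a'|^2-|a''|^2)\cos2\chi+2a'\!\cdot a''\sin2\chi=2-|a'|^2-|a''|^2 .\label{chi}
\end{equation}
Since $\chi$ and $\chi+\pi$ give the same $g$, there are at most two solutions unless Eq.~(\ref{chi}) is an identity.

\emph{Third step.} For each of the at most eight candidates for $X$, and for invertible $U_j$, Eq.~(\ref{dc}) gives
\begin{equation}
b_j=(U_j^\dagger)^{-1}(c_j-X_j^\dagger v_j).\label{bsol}
\end{equation}
We keep the candidates which satisfy Eqs.~(\ref{dG})--(\ref{iso}). The three relations $|b_j|^2=\beta_j$ have not been used so far, and they select the solution.

We shall also need the multipoles. Multiplication on the right by $\sigma_z=\vec\sigma\cdot\hat q$ acts only on the initial state, and it is odd under parity and even under time reversal. Thus $A\sigma_z$ has the same multipole expansion as $V$~\cite{CGLN}, with the same final state quantum numbers and Watson phases. We write its multipoles as script letters. For $s$ and $p$ waves,
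\begin{align}
V_x&=i\sigma_x(E_{0+}+P_1\cos\theta)+i\sigma_zP_2\sin\theta, &
A_x&=\sigma_y({\cal E}_{0+}+p_1\cos\theta)+ip_2\sin\theta,\nonumber\\
V_y&=i\sigma_y(E_{0+}+P_1\cos\theta)-P_3\sin\theta, &
A_y&=-\sigma_x({\cal E}_{0+}+p_1\cos\theta)-\sigma_zp_3\sin\theta,\nonumber\\
V_L&=i\sigma_z(L_{0+}+P_4\cos\theta)+i\sigma_xP_5\sin\theta, &
A_L&=i({\cal L}_{0+}+p_4\cos\theta)+\sigma_yp_5\sin\theta.\label{sp}
\end{align}
In the $p\pi^+$ channel we remove the common phase $\delta_{P_{33}}$ and set $\varphi=\delta_{P_{31}}-\delta_{P_{33}}$. Watson's theorem~\cite{Watson} then gives
\begin{gather}
P_1=3E_++M_+-M_-e^{i\varphi},\qquad P_2=3E_+-M_++M_-e^{i\varphi},\qquad P_3=2M_++M_-e^{i\varphi},\nonumber\\
P_4=4L_++L_-e^{i\varphi},\qquad P_5=L_-e^{i\varphi}-2L_+ ,\label{Ps}
\end{gather}
with real $P_{33}$ multipoles $E_+,M_+,L_+$ and real $P_{31}$ multipoles $M_-,L_-$. The $p_i$ are the same combinations of ${\cal E}_+,{\cal M}_\pm,{\cal L}_\pm$.

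Finally we relate the multipoles to the $N$--$\Delta$ vertex used in Refs.~\cite{Alam,HNV}. With $P=p+q$, it is
\begin{align}
\Gamma^{\alpha\mu}&=\Big[\frac{C_3^V}{M}(g^{\alpha\mu}\gamma\!\cdot\!q-q^\alpha\gamma^\mu)+\frac{C_4^V}{M^2}(g^{\alpha\mu}q\!\cdot\!P-q^\alpha P^\mu)+\frac{C_5^V}{M^2}(g^{\alpha\mu}q\!\cdot\!p-q^\alpha p^\mu)\Big]\gamma_5\nonumber\\
&\quad+\frac{C_3^A}{M}(g^{\alpha\mu}\gamma\!\cdot\!q-q^\alpha\gamma^\mu)+\frac{C_4^A}{M^2}(g^{\alpha\mu}q\!\cdot\!P-q^\alpha P^\mu)+C_5^Ag^{\alpha\mu}+\frac{C_6^A}{M^2}q^\alpha q^\mu .
\end{align}
In the $\Delta$ rest frame only the upper components of $\Gamma^{m\mu}u(p)$ with spatial $m$ contribute. Let $E_N$ be the initial nucleon energy, so that $u\propto(1,-|\vec q\,|\sigma_z/(E_N+M))^T$. For $i=x,y$, both $V$ and $A\sigma_z$ reduce to $F\delta_{mi}\sigma_z-R\,\delta_{mz}\sigma_i$. The $L$ component of $A\sigma_z$ reduces to $-S\delta_{mz}\sigma_z$. With $C_{34}=C_3^A/M+WC_4^A/M^2$ one finds
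\begin{equation}
R^V=\frac{|\vec q\,|}{M}C_3^V,\quad R^A=\frac{E_N-M}{M}C_3^A,\quad F^A-R^A=C_5^A+q_0C_{34},\quad QS=q_0C_5^A-Q^2C_{34}.\label{FRS}
\end{equation}
The propagator and decay vertex multiply these from the left by $3iK[\hat k_{\pi m}-\frac13(\vec\sigma\cdot\hat k_\pi)\sigma_m]$, with a common factor $K$. Comparison with Eq.~(\ref{sp}) gives
\begin{equation}
E_++M_+=-KR^V,\quad{\cal E}_++{\cal M}_+=-KR^A,\quad{\cal E}_+=\tfrac12K(F^A-R^A),\quad{\cal L}_+=-\tfrac12KS .\label{match}
\end{equation}

\section{Results and discussions}\label{res}
Below, ``almost all'' refers to Lebesgue measure on the 48 real components of $V$ and $A$ at each kinematic point considered. Our main result has three parts.
\begin{itemize}
\item[(a)] For almost all amplitudes, $V$ and the 27 structure functions at one point $(W,Q^2,\theta)$ determine $A$ uniquely, and the three steps above produce it.
\item[(b)] For almost all amplitudes, sufficiently small errors in $V$ and $H$ cause an error in the least squares solution for $A$ that is at most linear in them.
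\item[(c)] For almost all amplitudes, event rates at four pion angles determine $A$ even if the flux in each channel is an unknown function of $E_\nu$. They also determine these fluxes at the energies used.
\end{itemize}

We first establish the following statement. Fix positive numbers $\kappa_1,\kappa_2,\kappa_3$. For almost all $(V,A)$, an amplitude $\tilde A$ that obeys Eq.~(\ref{iso}) and
\begin{equation}
H^{(j)}[V,\tilde A]=\kappa_jH^{(j)}[V,A],\qquad j=1,2,3,\label{amb}
\end{equation}
exists only if all $\kappa_j=1$, and then $\tilde A=A$.

All the sets that occur are semialgebraic. Their projections are therefore semialgebraic and of no larger dimension, and dimensions can be counted fibre by fibre~\cite{BCR}. By Fubini's theorem we may choose first $(U,X)$, then $v$, then $b$, each outside a null set. All dimensions below are real.

Equation~(\ref{amb}) requires $\tilde X_j^\dagger\tilde X_j=\tilde G_j\equiv\kappa_jX_j^\dagger X_j+(\kappa_j-1)U_j^\dagger U_j$. For almost all $(U,X)$:
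\begin{itemize}
\item $U_j$, $X_j$ and $\tilde G_1$ are invertible, and $\tilde G_2$ is not a multiple of $\tilde G_1$;
\item $t_1\ne t_2$, and $X(t_1)w_1$ and $X(t_2)w_2$ are linearly independent.
\end{itemize}
The last property holds because $X(t_1)$ and $X(t_2)$ are independent free matrices. By the first step, $\tilde X=gY$, with $Y$ in a finite list that does not depend on $v$ or $b$. The remaining components of Eq.~(\ref{amb}) read
\begin{gather}
\tilde b_j=\kappa_jb_j+d_j,\qquad U_j^\dagger d_j=(\kappa_jX_j-\tilde X_j)^\dagger v_j,\label{dj}\\
\kappa_j(\kappa_j-1)|b_j|^2+2\kappa_j\,{\rm Re}\,d_j^\dagger b_j+|d_j|^2=(\kappa_j-1)|v_j|^2 .\label{test}
\end{gather}
For given $\tilde X$, the vectors $d_j$ do not depend on $b$. Hence Eq.~(\ref{test}) is a non-trivial polynomial condition on $b_j$, unless $\kappa_j=1$ and $d_j=0$.

\emph{Suppose that the $\kappa_j$ are not all equal.} For given $g$, the isospin relations $\sum b_j=\sum\tilde b_j=0$ confine $b$ to the four-dimensional plane
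\begin{equation}
b_j=b_j^0+\epsilon_j\lambda,\qquad\lambda\in{\bf C}^2,\qquad\epsilon=(\kappa_2-\kappa_3,\ \kappa_3-\kappa_1,\ \kappa_1-\kappa_2).
\end{equation}
Choose $j$ with $\epsilon_j\ne0$. For those $g$ for which Eq.~(\ref{test}) is non-trivial, it leaves at most three dimensions of $b$. Letting $g$ vary over U(2) gives at most $3+4=7$.

For the other $g$ we have $\kappa_j=1$ and $Y_j^\dagger g^\dagger v_j=X_j^\dagger v_j$, with $Y_j$ invertible. For $v_j\neq0$ this confines $g$ to a circle, giving at most $4+1=5$ dimensions. Since $b$ ranges over eight dimensions, Eq.~(\ref{amb}) has no solution for almost all $b$.

\emph{Suppose that all $\kappa_j$ equal $\kappa$.} Then $\sum d_j=0$, and the elimination used in the second step gives
\begin{equation}
\big[\kappa X(t_k)w_k-gY(t_k)w_k\big]^\dagger\zeta_k=0,\qquad k=1,2 .\label{inc}
\end{equation}
The pair $(\zeta_1,\zeta_2)$ is a set of linear coordinates for $v$. We count the solutions $(g,v)$ for each $Y$.
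\begin{itemize}
\item If neither bracket vanishes, their dimension is at most $4+4$.
\item If exactly one vanishes, $g$ lies on a circle and the dimension is at most $1+6$.
\item If both vanish, $g$ is unique and the dimension is at most $0+8$.
\end{itemize}
The total never exceeds the dimension of the space of $v$. For almost all $v$ there are therefore only finitely many $\tilde X$, and they do not depend on $b$. For almost all $b$, Eq.~(\ref{test}) excludes each of them unless $\kappa=1$ and $d_1=d_2=d_3=0$.

In this remaining case $\tilde b=b$ and $\tilde X_j=g_jX_j$ with $g_j$ unitary. Equation~(\ref{dj}) gives $g_j^\dagger v_j=v_j$. Thus $1-g_j=\alpha_je_je_j^\dagger$, where $\alpha_j$ is a number and $e_j$ is a unit vector orthogonal to $v_j$. Isospin requires
\begin{equation}
0=\sum_j(X_j-\tilde X_j)=\sum_j\alpha_j\,e_j\,(X_j^\dagger e_j)^\dagger .
\end{equation}
For almost all $v$, the $e_j$ are pairwise independent, and so are the $X_j^\dagger e_j$. A sum of two non-zero terms then has rank two, so it can neither vanish nor cancel the third. Hence all $\alpha_j=0$ and $\tilde A=A$. This proves the statement.

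Taking $\kappa_j=1$ gives the uniqueness in (a). The three steps also apply almost everywhere. Indeed, $\det G(t_k)\neq0$ for almost all $(U,X)$, so $\xi_k\ne0$. The $\xi_k$ do not depend on $v$, so Eq.~(\ref{reg}) holds for almost all $v$. Finally, if Eq.~(\ref{chi}) were an identity there would be infinitely many $g$, which the count below Eq.~(\ref{inc}) excludes.

For (b), consider the Jacobian of the polynomial map $A\mapsto H$. If its rank were below 24 everywhere, the constant rank theorem would give continuous ambiguities on an open set, contrary to (a). One of its $24\times24$ minors is thus a non-zero polynomial, and the rank is 24 almost everywhere.

Now let the errors be of size $\varepsilon$. A least squares solution $A'$ has a residual of order $\varepsilon$. It is bounded, because $\sum_aH_{aa}=|V|^2+|A|^2$. By uniqueness $A'\to A$ as $\varepsilon\to0$, and the full rank then gives $|A'-A|=O(\varepsilon)$. In particular, neglecting $\Sigma_q$ causes an error of order $\mu|J_q|$.

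For (c), Eqs.~(\ref{xs}) and (\ref{Sig}) show that the second harmonic in $\psi$ of the event rate is proportional to $\Phi(E_\nu)\sinh^2\eta/E_\nu^2$, where $\Phi$ is the flux. Its coefficient does not depend on $E_\nu$ and is almost always non-zero. This fixes the shape of $\Phi$ and leaves one constant $\kappa_j$ per channel.

For each $\kappa\ne(1,1,1)$, the amplitudes admitting a solution of Eq.~(\ref{amb}) have dimension at most 47. At four angles, with $\kappa$ free, they have dimension at most $4\times47+3=191$. This is less than $4\times48$, which proves (c). The known vector current thus sets the absolute normalization. Unlike the flux determination on hydrogen of Ref.~\cite{Duyang}, this needs neither small energy transfer nor the limit $Q^2\to0$.

The set of channels cannot be reduced. Two channels give 18 numbers for 24 unknowns, so for almost all amplitudes they leave an ambiguity of dimension at least six. The same holds for three channels if the $\sin\psi$ and $\sin2\psi$ terms are omitted.

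Once $A$ is known as a function of $\theta$, in the phase convention of $V$, the usual projection of $A\sigma_z$ gives every axial multipole. This includes the $P_{11}$, $D_{13}$, $S_{11}$ and $P_{13}$ waves, whose axial strengths were fixed in Ref.~\cite{Alam} by Goldberger--Treiman relations. Overlapping resonances, the background and inelasticity need no separate treatment.

For a pure isospin $\frac32$ amplitude the three channels carry the same information, and the method fails. It is therefore useful to have a second method for the $\Delta$ peak, which uses only $\nu p\to l^-p\pi^+$. We now assume Eqs.~(\ref{sp}) and (\ref{Ps}). Define $\langle f\rangle=-\frac{15}{8}\int_{-1}^1(3\cos^2\theta-1)f\,d\cos\theta$, which extracts the coefficient of $\sin^2\theta$ from a combination of $1$, $\cos\theta$ and $\sin^2\theta$. Inserting Eq.~(\ref{sp}) into Eqs.~(\ref{dG})--(\ref{db}) gives the measurable moments
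\begin{align}
T&\equiv\langle iH_{xy}\rangle=P_2^*p_3+p_2^*P_3-2\,{\rm Re}\,P_1^*p_1,\qquad
B_x\equiv\langle G_{xx}\rangle=|p_2|^2-|p_1|^2,\nonumber\\
B_y&\equiv\langle\beta\rangle=|p_3|^2-|p_1|^2,\nonumber\\
Z&\equiv\tfrac{15}{4}\int_{-1}^1 iH_{Ly}\sin\theta\cos\theta\,d\cos\theta=P_4^*p_3+P_5^*p_1+p_4^*P_3+p_5^*P_1 .
\end{align}
No $s$ wave appears in them. In terms of multipoles,
\begin{align}
{\rm Re}\,T&=-18E_+{\cal E}_+-6M_+{\cal M}_++3\cos\varphi\,\big[(3E_++M_+){\cal M}_-+M_-(3{\cal E}_++{\cal M}_+)\big],\nonumber\\
{\rm Im}\,T&=3\sin\varphi\,\big[(E_+-M_+){\cal M}_-+M_-({\cal E}_+-{\cal M}_+)\big],\label{Teq}\\
B_x&=-12\,{\cal E}_+({\cal M}_+-{\cal M}_-\cos\varphi),\nonumber\\
B_y&=3({\cal E}_++{\cal M}_+)({\cal M}_+-3{\cal E}_++2{\cal M}_-\cos\varphi).\label{Beq}
\end{align}

When the two linear equations (\ref{Teq}) are independent, they place ${\bf m}=({\cal E}_+,{\cal M}_+,{\cal M}_-)$ on a known line ${\bf m}_0+\tau{\bf n}$. Let $B_a({\bf m})$ denote the quadratic forms in Eq.~(\ref{Beq}), and let $B_a$ be their measured values. Eliminating $\tau^2$ between the two equations gives
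\begin{equation}
\tau=\frac{B_y({\bf n})\,[B_x-B_x({\bf m}_0)]-B_x({\bf n})\,[B_y-B_y({\bf m}_0)]}
{B_y({\bf n})\ {\bf n}\cdot\nabla B_x({\bf m}_0)-B_x({\bf n})\ {\bf n}\cdot\nabla B_y({\bf m}_0)} .\label{tau}
\end{equation}
This fixes $p_1,p_2,p_3$. Next, Eq.~(\ref{Ps}) gives
\begin{equation}
p_4^*P_3+p_5^*P_1=6{\cal L}_+(M_+-E_++M_-e^{i\varphi})+3{\cal L}_-e^{-i\varphi}(E_++M_+).
\end{equation}
Multiplying by $e^{i\varphi}$ and taking the imaginary part removes the background ${\cal L}_-$:
\begin{equation}
{\cal L}_+=\frac{{\rm Im}\big[e^{i\varphi}(Z-P_4^*p_3-P_5^*p_1)\big]}{6\sin\varphi\,(M_+-E_++2M_-\cos\varphi)} .\label{Lp}
\end{equation}

These formulas are regular when the $\Delta$ dominates. If $M_+$ is the only vector $p$ wave, then ${\bf n}=(1,0,0)$ and the denominator of Eq.~(\ref{tau}) is $108({\cal M}_+-{\cal M}_-\cos\varphi)$. The solution reduces to
\begin{equation}
{\cal M}_+=-\frac{{\rm Re}\,T+\cot\varphi\ {\rm Im}\,T}{6M_+},\quad
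{\cal E}_+=\frac{M_+B_x}{2({\rm Re}\,T-\cot\varphi\ {\rm Im}\,T)},\quad
{\cal L}_+=\frac{{\rm Re}\,Z+\cot\varphi\ {\rm Im}\,Z}{6M_+}.
\end{equation}
At the peak $\delta_{P_{33}}=90^\circ$ and $\delta_{P_{31}}$ is a few degrees in magnitude, so $|\sin\varphi|\simeq1$.

We define the form factors by matching the full $P_{33}$ multipoles to the vertex at $W=M_\Delta$, as is usual in electroproduction. They differ from the parameters of a given model by the $P_{33}$ projection of its background. Solving Eqs.~(\ref{FRS}) and (\ref{match}), with $|\vec q\,|^2=q_0^2+Q^2$, gives
\begin{gather}
C_5^A=\rho\,Q\,(q_0{\cal L}_+-Q\,{\cal E}_+),\qquad
C_3^A=\tfrac12\rho\,M(E_N+M)({\cal E}_++{\cal M}_+),\nonumber\\
C_4^A=-\frac{M^2}{W}\Big[\rho\,(q_0{\cal E}_++Q\,{\cal L}_+)+\frac{C_3^A}{M}\Big],\qquad
\rho=\frac{2C_3^V}{M|\vec q\,|\,(E_++M_+)} .\label{CA}
\end{gather}
The $\pi N\Delta$ coupling, the width and the propagator have cancelled. Equation~(\ref{CA}) holds separately at each $Q^2$, so no axial mass is needed. The relations $C_3^A=0$ and $C_4^A=-C_5^A/4$, which are imposed in Ref.~\cite{AR}, become testable. Equation~(\ref{CA}) can also be used with the multipoles of the three-channel reconstruction, in which case no truncation is involved.

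The same formula shows why total cross sections cannot fix $C_5^A$ without a model. After integration over the pion angles, the longitudinal axial multipoles enter $\Sigma$ only through the sum $|{\cal L}_{0+}|^2+{\cal L}_-^2+8{\cal L}_+^2$. Such data bound $|{\cal L}_+|$ from above, but every smaller value fits them equally well with a suitable background. The moment $Z$ removes this freedom.

The results have several limitations. They are only as accurate as the vector input and isospin symmetry, and Eqs.~(\ref{tau}) and (\ref{Lp}) neglect $d$ and higher waves. We have not proved that the physical amplitudes avoid the exceptional set. This can, however, be checked in an analysis, since the conditions in the three steps involve only $V$ and the data, and the list of candidates is then exhaustive.

The constant in (b) has not been evaluated. It diverges as the strong phases vanish, since only nine coefficients of $\sin\psi$ and $\sin2\psi$ then respond linearly to twelve imaginary parts of $A$. The existing bubble chamber samples are too small for the required separation, so we quote no new value of $C_5^A(0)$. Suitable data could come from hydrogen targets, or from hydrogen events selected by transverse momentum balance~\cite{Lu}.

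\section{Conclusions}
Given the vector current, unpolarized pion production in three charge channels is a complete experiment for the transverse and longitudinal axial current. For almost all amplitudes, the axial current follows algebraically, uniquely and stably at any invariant mass, and the flux is determined with it. Two channels are not sufficient without further assumptions.

In the $\Delta(1232)$ region, with $s$ and $p$ waves and Watson's theorem, four angular moments of the $p\pi^+$ channel give $C_3^A$, $C_4^A$ and $C_5^A$ through Eqs.~(\ref{tau}), (\ref{Lp}) and (\ref{CA}). The axial background, the higher resonance couplings and the $Q^2$ dependence, which present analyses have to model, thus become measurable. A study of the statistics needed at the planned near detectors would be the natural next step.

\begin{thebibliography}{99}
\bibitem{Alam} M.~Rafi Alam, M.~Sajjad Athar, S.~Chauhan and S.~K.~Singh, arXiv:1602.06066.
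\bibitem{HNV} E.~Hern\'andez, J.~Nieves and M.~Valverde, Phys.\ Rev.\ D {\bf 76}, 033005 (2007).
\bibitem{Wilkinson} C.~Wilkinson {\it et al.}, Phys.\ Rev.\ D {\bf 90}, 112017 (2014).
\bibitem{AR} L.~Alvarez-Ruso, E.~Hern\'andez, J.~Nieves and M.~J.~Vicente Vacas, Phys.\ Rev.\ D {\bf 93}, 014016 (2016).
\bibitem{HN} E.~Hern\'andez and J.~Nieves, Phys.\ Rev.\ D {\bf 95}, 053007 (2017).
\bibitem{DCC} S.~X.~Nakamura, H.~Kamano and T.~Sato, Phys.\ Rev.\ D {\bf 92}, 074024 (2015).
\bibitem{Yao} D.-L.~Yao {\it et al.}, Phys.\ Rev.\ D {\bf 98}, 076004 (2018).
\bibitem{MK} M.~Kabirnezhad, arXiv:2409.02890.
\bibitem{Hooft} M.~Hooft {\it et al.}, arXiv:2603.29486.
\bibitem{GJ} Z.~Graham-Jones {\it et al.}, arXiv:2610.40866.
\bibitem{Adler} S.~L.~Adler, Ann.\ Phys.\ {\bf 50}, 189 (1968).
\bibitem{Pais} A.~Pais, Ann.\ Phys.\ {\bf 63}, 361 (1971).
\bibitem{SvH} P.~A.~Schreiner and F.~von Hippel, Nucl.\ Phys.\ B {\bf 58}, 333 (1973).
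\bibitem{Sobczyk} J.~E.~Sobczyk {\it et al.}, Phys.\ Rev.\ D {\bf 98}, 073001 (2018).
\bibitem{CT} W.-T.~Chiang and F.~Tabakin, Phys.\ Rev.\ C {\bf 55}, 2054 (1997).
\bibitem{Tiator} L.~Tiator, R.~L.~Workman, Y.~Wunderlich and H.~Haberzettl, Phys.\ Rev.\ C {\bf 96}, 025210 (2017).
\bibitem{GLR} I.~Gohberg, P.~Lancaster and L.~Rodman, {\it Matrix Polynomials} (Academic Press, 1982).
\bibitem{Omel} A.~S.~Omelaenko, Sov.\ J.\ Nucl.\ Phys.\ {\bf 34}, 406 (1981); Y.~Wunderlich, arXiv:2008.00514.
\bibitem{CGLN} G.~F.~Chew, M.~L.~Goldberger, F.~E.~Low and Y.~Nambu, Phys.\ Rev.\ {\bf 106}, 1345 (1957).
\bibitem{Watson} K.~M.~Watson, Phys.\ Rev.\ {\bf 95}, 228 (1954).
\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, {\it Real Algebraic Geometry} (Springer, 1998), Chaps.~2 and 9.
\bibitem{Duyang} H.~Duyang, B.~Guo, S.~R.~Mishra and R.~Petti, Phys.\ Lett.\ B {\bf 795}, 424 (2019).
\bibitem{Lu} X.-G.~Lu {\it et al.}, Phys.\ Rev.\ D {\bf 92}, 051302 (2015).
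\end{thebibliography}
\end{document}
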